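\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cP{\mathcal P}

\title{Tridiagonalised operators at a hard edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tridiagonalisation attaches a Jacobi operator to a measure on a half-line and an operator that is diagonal in a related family of orthogonal polynomials. For the Jacobi weight Ismail and Koelink found the spectrum by means of Wilson polynomials. We show that the structure of this spectrum depends only on the behaviour of the measure at the endpoint. For every determinate measure that is regularly varying of index $\al+1$ at the endpoint, the essential spectrum is $[\frac14(\al+1)^2,\infty)$. It is filled by absolutely continuous spectrum under a square summability condition, in which the exponent two is optimal. Stronger summability excludes embedded singular spectrum and leaves finitely many eigenvalues below the threshold. The measure may be singular, and no regularity is needed away from the endpoint.
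\end{abstract}

\maketitle

\section{Introduction}

An operator acting tridiagonally on an orthonormal basis is diagonalised by orthogonal polynomials, and if these can be recognised the spectrum follows. Ismail and Koelink \cite{IsmaK} turned this into a scheme. One takes measures $\nu$ and $d\mu=x\,d\nu$, and an operator $L$ with $L\Phi_n=\La_n\Phi_n$, where the $\Phi_n$ are the orthogonal polynomials for $\mu$. The object of study is $T=xL$ in $L^2(\nu)$. The main example \cite[Thm.~3.1]{IsmaK} has $d\nu=x^\al(1-x)^\be dx$ and $L$ the hypergeometric operator plus a constant. In the present normalisation, $T$ is then essentially self-adjoint, and its spectrum is simple and consists of the absolutely continuous part $[\frac14(\al+1)^2,\infty)$ and finitely many explicit eigenvalues. The proof identifies the matrix of $T$ with the recurrence for Wilson polynomials. The scheme has since been extended to the generic Wilson polynomials \cite{GeneIVZ}, to five-term recurrences \cite{GroeIK} and to Heun operators \cite{GrunVZ}, always starting from explicit special functions. There is also a general theory of Jacobi matrices of this critical type, see e.g. \cite{SwidT}, \cite{Yafa}, but it needs expansions or regularity of the matrix entries, which are not available for a general $\nu$.

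In this paper we remove the special functions. Every measure comes with the sequence
\begin{equation}\label{eq:Lambda0}
\La_n^0=-(\al+2)\,\frac{\Phi_n'(0)}{\Phi_n(0)},
\end{equation}
which for the Jacobi and Laguerre weights is precisely the sequence of eigenvalues of the classical differential operator. We take $\La_n$ close to $\La_n^0$, for instance $\La_n^0+\ga$. We measure the deviation of $\nu$ from a multiple of $x^\al dx$ on $(0,2^{-j}]$ by a number $\om_j$, see \eqref{eq:H}. Our main result, Theorem \ref{thm:main}, is as follows. If $\om_j\to0$, the essential spectrum of $T$ is $[\frac14(\al+1)^2,\infty)$. If $\sum\om_j^2<\infty$, this is also the absolutely continuous spectrum. If $\sum\om_j<\infty$, there is no singular spectrum above the threshold, and if $\sum j\om_j<\infty$, there are finitely many eigenvalues below it. For example, all four conclusions hold for every determinate measure with $\nu((0,X])=cX^{\al+1}(1+O(X^\ep))$ as $X\downarrow0$, including pure point measures. Theorem \ref{thm:sharp} shows that the exponent $2$ cannot be increased.

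In Section \ref{sec:framework} we show that essential self-adjointness, which is an assumption in the general scheme of \cite{IsmaK}, is automatic, and we express the spectrum of $T$ through one scalar function. This uses strings \cite{KacK}, kernels depending on the maximum of their arguments \cite{AlekJPR}, \cite{Stam}, and the sum rules of Eckhardt and Kostenko \cite{EckhK1}, \cite{EckhK2}. Section \ref{sec:edge} contains the main new step, an estimate for this function in terms of the $\om_j$. Its qualitative form follows from the hard edge theorem of Eichinger, Luki\'c and Woracek \cite{EichLW}, which has a precursor in Kasahara's work on strings \cite{Kasa}. We obtain a rate, linear in the $\om_j$, from a localised integration by parts. The device is borrowed from the loop equations of random matrix theory \cite{Joha} and is related to ladder operators \cite{ChenI}. In Section \ref{sec:spectrum} we derive the two theorems. The counterexample there adapts the sparse perturbations of Pearson \cite{Pear} and Kiselev, Last and Simon \cite{KiseLS}. In Section \ref{sec:concl} we discuss neighbouring cases and a borderline case that remains open.

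Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{General framework}\label{sec:framework}

In Section \ref{ssec:tridiag} we write $T$ as a difference operator. In Section \ref{ssec:string} we relate its spectrum to a function $g$.

\subsection{The tridiagonal form}\label{ssec:tridiag}

Let $\nu$ be a positive measure on $(0,\infty)$ with infinite support and finite moments, whose Hamburger moment problem is determinate, and put $d\mu=x\,d\nu$. Every case of \cite[\S 2.2]{IsmaK} takes this form after an affine change of variable. Let $\phi_n$ and $\Phi_n$ be the orthonormal polynomials for $\nu$ and $\mu$, normalised to be positive at $0$. By orthogonality
\begin{equation}\label{eq:twoterm}
\phi_n=A_n\Phi_n-B_n\Phi_{n-1},\qquad x\Phi_n=A_n\phi_n-B_{n+1}\phi_{n+1},
\end{equation}
with $A_n,B_{n+1}>0$ and $B_0=0$. Put
\[
m_n=\phi_n(0)^2,\quad M_n=\sum_{i\le n}m_i,\quad \ell_n=\frac1{A_n^2m_n},\quad p_n=\frac{\phi_n}{\phi_n(0)},\quad K_n=\sum_{i\le n}m_ip_i,
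\]
and $M_{-1}=0$. Then $K_n$ is the reproducing kernel at $0$ for polynomials of degree at most $n$. Since $A_n\phi_n(0)=B_{n+1}\phi_{n+1}(0)$, \eqref{eq:twoterm} gives
\begin{equation}\label{eq:pK}
\Phi_n=\sqrt{\ell_n}\,K_n,\qquad p_{n+1}=p_n-x\ell_nK_n .
\end{equation}
We use two classical consequences of determinacy \cite[Ch.~2]{Akhi}: $M_n\to1/\nu(\{0\})=\infty$, and the space $\cP$ of polynomials is dense in $L^2((1+x^2)\nu)$.

Let $\La_n\in\R$, $L\Phi_n=\La_n\Phi_n$, and $T=xL$ on $\cP\subset L^2(\nu)$. Write a polynomial as $f=\sum m_nu_np_n$, so that $u_n=\int fp_n\,d\nu$. Its coefficient with respect to $\Phi_n$ is $(u_n-u_{n+1})/\sqrt{\ell_n}$, whence
\begin{equation}\label{eq:forms}
\|f\|^2=\sum m_n|u_n|^2,\qquad \langle Tf,f\rangle=\sum\frac{\La_n}{\ell_n}|u_{n+1}-u_n|^2 .
\end{equation}
The choice $\La_n=1$ gives $\int x|f|^2d\nu$. On sequences $T$ acts by
\begin{equation}\label{eq:Tu}
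m_n(Tu)_n=F_{n-1}-F_n,\qquad F_n=\frac{\La_n}{\ell_n}(u_{n+1}-u_n),\quad F_{-1}=0 .
\end{equation}
The sequence $u_n=1$ solves $Tu=0$ and has infinite norm. So if $\La_n\ne0$ for all large $n$, the Jacobi matrix is in the limit point case, compare \cite[Thm.~2.1]{StovS}. If $\La_n=0$ infinitely often, $T$ is a direct sum of finite symmetric matrices. This proves the following.

\begin{prop}\label{prop:esa}
The operator $(T,\cP)$ is essentially self-adjoint for every real sequence $(\La_n)$. If no $\La_n$ vanishes, the closure $\bar T$ has simple spectrum.
\end{prop}

In the latter case we write $\rho$ for the spectral measure of $\phi_0$.

\subsection{Reduction to a string}\label{ssec:string}

Assume that all $\La_n>0$ and that $\tau_n=\sum_{i\ge n}\ell_i/\La_i$ is finite. Put
\[
\tau(s)=\tau_n\quad(M_{n-1}\le s<M_n),\qquad g(t)=e^t\tau(e^t).
\]
We assume that $g(t)\to g_\infty>0$ as $t\to\infty$, and put $\la_0=1/(4g_\infty)$.

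We start with the essential spectrum. Embed $L^2(\nu)$ isometrically in $L^2(0,\infty)$ by sending $u$ to the step function with value $u_n$ on $[M_{n-1},M_n)$. Let $\cG$ be the integral operator with kernel $\tau(\max(s,s'))$. In the variable $t=\log s$ it is unitarily equivalent to $g\cC+\cC^*g$ on $L^2(\R)$, where $\cC$ is convolution with $e^{-t/2}1_{t>0}$. So $\cG$ is bounded. It vanishes on the orthogonal complement of the step functions, and for finitely supported $u$ we get from \eqref{eq:Tu}
\[
(\cG Tu)_n=\sum_{i\ge n}\frac{\ell_i}{\La_i}\sum_{j\le i}m_j(Tu)_j=u_n .
\]
Hence $\cG=\bar T^{-1}\oplus0$. Let $E$ be multiplication by $1_{t>0}$. The function $g-g_\infty1_{t>0}$ is bounded and vanishes at $\pm\infty$, so its product with $\cC$ is compact, and $E\cC(1-E)$ has rank one. So modulo compact operators $\cG$ equals $g_\infty E(\cC+\cC^*)E$. This is a Wiener--Hopf operator with symbol $g_\infty/(\frac14+\xi^2)$, and its essential spectrum is $[0,4g_\infty]$. Thus $\bar T$ has essential spectrum $[\la_0,\infty)$.

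Next consider the string
\begin{equation}\label{eq:string}
-\psi''=\la\,\psi\,\mathsf m\quad\text{on }[0,\infty),\qquad \mathsf m=\sum_n\frac{\ell_n}{\La_n}\,\de_{M_n}.
\end{equation}
If $u_n$ is the slope of a solution on $(M_{n-1},M_n)$, then $F_n=-\la\psi(M_n)$. So $(Tu)_n=\la u_n$ for $n\ge1$, and $m_0(Tu-\la u)_0=\la\psi(0)$. For non-real $\la$ and the solution with $\psi'\in L^2$ this shows that the Weyl function of the string is
\[
\frac{\psi'(0)}{\la\psi(0)}=\frac1{m_0}\int\frac{d\rho(\la')}{\la'-\la}.
\]
Eckhardt and Kostenko prove the following, see \cite[Thm.~3.2]{EckhK1} and \cite[Thm.~I]{EckhK2}. Suppose that for some real constant $w$
\[
\int_0^\infty\Bigl(\mathsf m([0,s))-w-\frac{s}{1+2\sqrt{\la_0}\,s}\Bigr)^2s\,ds<\infty .
\]
Then the measure representing the Weyl function has positive density almost everywhere on $(\la_0,\infty)$, and its mass points in $(0,\la_0)$ satisfy $\sum(\la_0-\la)^{3/2}<\infty$. Here $\mathsf m([0,s))=\tau_0-\tau(s)$ almost everywhere. For $w=\tau_0-1/(2\sqrt{\la_0})$ the bracket is $(g_\infty-g(\log s))/s+O(s^{-2})$. So the condition holds if $g-g_\infty\in L^2(0,\infty)$.

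For finer information put $Y=(s^{-1/2}\psi,\ s^{1/2}(\psi'-\la\tau\psi))^{\top}$, $s=e^t$. Then \eqref{eq:string} becomes
\begin{equation}\label{eq:system}
\frac{dY}{dt}=\begin{pmatrix}\la g-\frac12&1\\-\la^2g^2&\frac12-\la g\end{pmatrix}Y,\qquad s^{1/2}\psi'=Y_2+\la gY_1 .
\end{equation}
Let $\la>\la_0$ and $\xi=(\la g_\infty-\frac14)^{1/2}$. For $g=g_\infty$ the matrix has the eigenvector $v=(1,\frac12-\la g_\infty+i\xi)^\top$ with eigenvalue $i\xi$. Write a real solution as $Y=2\Re(Ze^{i\xi t}v)$. As the matrix is real and traceless,
\begin{equation}\label{eq:Z}
\frac{dZ}{dt}=i\mathsf aZ+\mathsf b\,e^{-2i\xi t}\bar Z,
\end{equation}
with $\mathsf a$ real. Both $\mathsf a$ and $\mathsf b$ are quadratic polynomials in $g-g_\infty$ without constant term, with coefficients smooth in $\xi>0$. Moreover,
\begin{equation}\label{eq:slope}
s^{1/2}\psi'=2\Re\bigl((\tfrac12+i\xi)Ze^{i\xi t}\bigr)+O(|g-g_\infty|\,|Z|).
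\end{equation}
If $g-g_\infty\in L^1(0,\infty)$, then $Z$ has a non-zero limit for each non-zero solution. Hence $\sum_{i\le n}m_iu_i^2=\int_0^{M_n}\psi'^2ds\asymp\log M_n$, and no solution is subordinate. By the theorem of Khan and Pearson \cite{KhanP}, the spectrum is purely absolutely continuous on any open interval without subordinate solutions.

Finally take $\la=\la_0$. For $g=g_\infty$ the matrix in \eqref{eq:system} is a nilpotent matrix $D$ with null vector $(4,1)^\top$. Write the full matrix as $D+D_1(t)$. If $\int_0^\infty t|g-g_\infty|dt<\infty$, the equation
\[
Y(t)=(4,1)^\top-\int_t^\infty\bigl(1+(t-t')D\bigr)D_1(t')Y(t')\,dt'
\]
has a bounded solution for large $t$, by contraction. It tends to $(4,1)^\top$, so $s^{1/2}\psi'\to2$. Thus the recurrence at $\la_0$ has an eventually positive solution, and by Sturm oscillation theory there are finitely many eigenvalues below $\la_0$. We summarise.

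\begin{prop}\label{prop:string}
Let all $\La_n>0$, let $g(t)\to g_\infty>0$, and put $\la_0=1/(4g_\infty)$.
\begin{enumerate}
\item[(i)] The essential spectrum of $\bar T$ is $[\la_0,\infty)$.
\item[(ii)] If $g-g_\infty\in L^2(0,\infty)$, then $\rho'>0$ almost everywhere on $(\la_0,\infty)$, and the eigenvalues below $\la_0$ satisfy $\sum(\la_0-\la)^{3/2}<\infty$.
\item[(iii)] If $g-g_\infty\in L^1(0,\infty)$, there is no singular spectrum in $(\la_0,\infty)$.
\item[(iv)] If $t(g-g_\infty)\in L^1(0,\infty)$, there are finitely many eigenvalues below $\la_0$.
\end{enumerate}
\end{prop}

\begin{remark}\label{rmk:finite}
All four conclusions persist if finitely many $\La_n$ are replaced by other non-zero real numbers. Indeed, this is a perturbation of finite rank, which preserves the essential spectrum and the absolutely continuous part, and changes the eigenvalue counting function below $\la_0$ by a bounded amount. It does not affect subordinacy. If finitely many $\La_n$ vanish, a finite block splits off and the conclusions hold on its orthogonal complement.
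\end{remark}

\section{Estimates at the hard edge}\label{sec:edge}

Fix $\al>-1$ and $0<\theta\le1$. Put $\ka=\al+1$ and $V(X)=\nu((0,X])$. We assume that $V>0$ and that there are numbers $\om_j\ge0$, $j\ge0$, with $\om_j\to0$ and
\begin{equation}\label{eq:H}
\left|\frac{V(2^{-j}b)-V(2^{-j}a)}{V(2^{-j})}-(b^\ka-a^\ka)\right|\le\om_j\,(b-a+\om_j)^\theta,\qquad0\le a<b\le1 .
\end{equation}
The condition persists if the $\om_j$ are increased. With a sufficiently small $c>0$ we put
\[
\Om_J=2^{-cJ}+\sum_{j\ge0}2^{-c|j-J|}\om_j .
\]
Then $\Om_{J+i}\le2^{c|i|}\Om_J$. The sequence $\Om$ tends to zero, and it inherits from $\om$ each of the conditions $\sum\om_j^2<\infty$, $\sum\om_j<\infty$ and $\sum j\om_j<\infty$.

\begin{remark}\label{rmk:H}
There are two convenient ways to verify \eqref{eq:H}.

(a) Let $\ep_j=\sup_{0\le b\le1}|V(2^{-j}b)/V(2^{-j})-b^\ka|$. Then \eqref{eq:H} holds for any $\theta$ with $\om_j=(2\ep_j)^{1/(1+\theta)}$. So our assumption by itself says exactly that $V$ is regularly varying at $0$ with index $\ka$. If $\ep\in\ell^p$ for some $p<2$, we can arrange $\om\in\ell^2$.

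(b) Let $d\nu=x^\al h(x)dx$ near $0$, and suppose that the oscillation $o_j$ of $\log h$ on $[2^{-j-2},2^{-j}]$ tends to zero. For large $j$ and $0<b\le1$ we have
\[
\Bigl|\frac{h(2^{-j}b)}{h(2^{-j})}-1\Bigr|\le Cb^{-\ka/2}\sum_{i\ge0}2^{-\ka i/4}o_{j+i}.
\]
Integration gives \eqref{eq:H} with $\theta=\min(1,\ka/2)$ and $\om_j=C\sum_i2^{-\ka i/4}o_{j+i}$. So $\om$ inherits each of the three summability conditions from $o$.
\end{remark}

\subsection{Qualitative asymptotics}\label{ssec:qual}

Put
\[
\tilde K_n=\sum_{i<n}\Phi_i(0)\Phi_i,\qquad N_n=\tilde K_n(0)=\sum_{i<n}M_i^2\ell_i,\qquad S_n=-p_n'(0)=\sum_{i<n}M_i\ell_i ,
\]
where we used \eqref{eq:pK}. For $M_{n-1}\le s<M_n$ let $N(s)=N_n$ and $S(s)=S_n$, and put
\[
Q(s)=\int_0^sS(s')\,ds'=sS(s)-N(s),\qquad y(s)=\frac{N(s)}{Q(s)}\quad(s>M_0).
\]
Then $Q(M_n)=-K_n'(0)$, so that $\La_n^0=(\ka+1)Q(M_n)/M_n$.

Let $H$ be an asymptotic inverse of $r\mapsto1/V(1/r)$. It is regularly varying at infinity with index $1/\ka$. For a determinate measure with $V$ regularly varying of index $\ka$, \cite[Thm.~1.6]{EichLW} gives $M_{n+1}/M_n\to1$ and
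\begin{equation}\label{eq:ELW}
\frac{K_n(z/H(M_n))}{M_n}\longrightarrow{}_0F_1\bigl(-;\ka+1;-\Ga(\ka+1)^{2/\ka}z\bigr)
\end{equation}
locally uniformly in $z$. Differentiating at $0$ we find $Q(s)\sim\Ga(\ka+1)^{2/\ka}sH(s)/(\ka+1)$. The monotone density theorem \cite[Thm.~1.7.2]{BingGT} now gives
\begin{equation}\label{eq:qual}
S(s)\sim\frac{\Ga(\ka+1)^{2/\ka}}{\ka}H(s),\qquad y(s)\to\frac1\ka,\qquad\La_n^0\sim\ka S_n .
\end{equation}
In particular $N\asymp Q\asymp sS$ and $sV(1/S)\asymp1$. By Potter's bounds \cite[Thm.~1.5.6]{BingGT},
\begin{equation}\label{eq:Potter}
sV(X)\le C\max(k^\ka,k^{4\ka}),\qquad k=\sqrt{XS},\quad0<X\le1 ,
\end{equation}
for large $s$. The aim of the rest of this section is a rate for $y(s)\to1/\ka$.

\subsection{Bounds for a product of two kernels}\label{ssec:product}

Fix a large $n$. Let $K$ be either $K_{n-1}$ or $K_n$, and put
\[
s=K(0),\quad S=S_n,\quad N=N_n,\quad Q=Q(s)=-K'(0),\quad f=K\tilde K_n .
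\]
Constants do not depend on $n$. For both choices, summation by parts in \eqref{eq:pK} gives
\begin{equation}\label{eq:Ktilde}
x\tilde K_n=K-s\,p_n .
\end{equation}
The polynomials $K$ and $\tilde K_n$ are multiples of orthogonal polynomials for $x\,d\nu$ and $x^2d\nu$, so all zeros of $f$ are positive.

We first bound the growth of $f$. By iterating \eqref{eq:pK}, the coefficient of $X^r$ in $p_n(-X)$ is the sum of $m_{i_1}\ell_{j_1}\cdots m_{i_r}\ell_{j_r}$ over $i_1\le j_1<i_2\le\dots\le j_r<n$. Fix $0<\de<\min(1,1/\ka)$. For $i\le j$ we have $m_i\ell_j\le m_iM_i^{\de-1}\cdot M_j^{1-\de}\ell_j$. Also
\[
\sum_{i<n}m_iM_i^{\de-1}\le\frac{s^\de}\de,\qquad\sum_{j<n}M_j^{1-\de}\ell_j=\sum_{j<n}M_j^{-\de}(S_{j+1}-S_j)\le Cs^{-\de}S,
\]
the last bound by grouping the $M_j$ dyadically and using the regular variation of $S$. So the coefficient is at most $(CS)^r/r!^2$, and $p_n(-X)\le e^{C\sqrt{XS}}$. Since $p_i(-X)$ increases with $i$, we have $K(-X)\le s\,p_n(-X)$ and $\tilde K_n(-X)\le Np_n(-X)$. Therefore
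\begin{equation}\label{eq:growth}
|f(z)|\le sNe^{C\sqrt{|z|S}},\qquad\sum_\zeta\frac X{X+\zeta}\le\log\frac{f(-X)}{f(0)}\le C\sqrt{XS},
\end{equation}
for complex $z$ and $X>0$, where $\zeta$ runs over the zeros of $f$ with multiplicity.

Next we claim that for all $X>0$
\begin{equation}\label{eq:quarter}
\int\frac{p_n^2}{x+X}\,d\nu\ \int\frac{xK^2}{x+X}\,d\nu\le\frac1{4X}.
\end{equation}
In the coordinates of \eqref{eq:forms}, $K$ is the indicator of $\{i\le n-1\}$ or of $\{i\le n\}$. Let $p$ be a real polynomial with coordinates $u_i$ and $u_n=1$. Let $q$ have coordinates $1-u_i/2$ on the support of this indicator and $u_i/2$ elsewhere. The two formulas agree at $i=n$. So consecutive differences for $q$ are $\pm\frac12$ times those for $p$, and $K-q$ has coordinates $\pm u_i/2$. By \eqref{eq:forms},
\[
\frac14\int(x+X)p^2d\nu=\int\bigl(xq^2+X(K-q)^2\bigr)d\nu\ge X\int\frac{xK^2}{x+X}\,d\nu .
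\]
As $\cP$ is dense in $L^2((x+X)\nu)$, the infimum of $\int(x+X)p^2d\nu$ subject to $\int pp_n\,d\nu=1$ is the reciprocal of the first integral in \eqref{eq:quarter}. This proves the claim.

By \eqref{eq:quarter} and the Cauchy--Schwarz inequality, $\int_{(X/64,X]}|Kp_n|\,d\nu\le C$. By \eqref{eq:Ktilde} we have $x|f|\le K^2+s|Kp_n|$, and $\int K^2d\nu=s$. So the integral of $|f|$ over $(X/64,X]$ is at most $Cs/X$. For $XS\le1$ we use \eqref{eq:Potter} and \eqref{eq:growth} instead. The result is
\begin{equation}\label{eq:shell}
\int_{(X/64,X]}|f|\,d\nu\le CN\min(k^\ka,k^{-2}),\qquad k=\sqrt{XS},\quad X>0 .
\end{equation}

\subsection{A sampling inequality}\label{ssec:sampling}

Since $\nu$ may be singular, we need to pass from \eqref{eq:shell} to integrals with respect to Lebesgue measure. Let $k\ge1$, let $I=(\frac18,1]$, and let $\sigma_0=d(z^{2\ka})$. Let $\sigma$ be a positive measure on $I$ such that $|\sigma-\sigma_0|$, evaluated as the absolute difference of the two masses, is at most $d$ on every half-open interval $(z_1,z_2]\subset I$ of length at most $1/k$. Cutting $I$ into $\lceil k\rceil$ equal cells and integrating by parts on each cell gives, for Lipschitz $G$,
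\begin{equation}\label{eq:cells}
\Bigl|\int_IG\,d(\sigma-\sigma_0)\Bigr|\le Cd\int_I(k|G|+|G'|)\,dz .
\end{equation}
Let $F$ be entire with $|F(z)|\le e^{C_0k|z|}$. We claim that there are $c_0$ and $C$, depending only on $C_0$ and $\ka$, such that $dk\le c_0$ implies
\begin{equation}\label{eq:sampling}
\int_{1/4}^{1/2}\bigl(|F|+k^{-1}|F'|+k^{-2}|F''|\bigr)dz\le C\int_I|F|\,d\sigma+Ce^{-k}.
\end{equation}

Put $\Psi(z)=\sqrt{Ak/\pi}\int_{1/5}^{3/5}e^{-Ak(z-w)^2}dw$ with a large constant $A$, and let $G=F\Psi$. Then
\[
|\Psi(z)|\le\exp\Bigl(Ak(\Im z)^2-Ak\operatorname{dist}\bigl(\Re z,[\tfrac15,\tfrac35]\bigr)^2\Bigr).
\]
So for $A$ large the integral of $|G|$ over $\R\setminus I$ is at most $Ce^{-k}$. Its integral over the lines $\Im z=\pm1$ is at most $e^{Ck}$, whence $|\hat G(\xi)|\le e^{Ck-|\xi|}$. Let $G_1$ be the convolution of $G$ with $Bk\varrho(Bk\,\cdot)$, where $\varrho$ is a Schwartz function with $\hat\varrho=1$ on $[-1,1]$. For a large constant $B$ and $r\le2$ we have $\|G_1^{(r)}\|_1\le Ck^r\|G\|_1$ and $\|(G-G_1)^{(r)}\|_\infty\le Ce^{-k}$. Thus
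\begin{equation}\label{eq:Bernstein}
\int_I|G^{(r)}|\,dz\le Ck^r\Bigl(\int_I|G|\,dz+e^{-k}\Bigr),\qquad r\le2 .
\end{equation}
Applying \eqref{eq:cells} to $|G|$, and using $0<\Psi\le1$ on $\R$, we get
\[
c\int_I|G|\,dz\le\int_I|F|\,d\sigma+Cdk\Bigl(\int_I|G|\,dz+e^{-k}\Bigr).
\]
For $c_0$ small the last integral is absorbed on the left. On $[\frac14,\frac12]$ we have $\Psi\ge c$ and $|\Psi^{(r)}|\le Ck^r$, so \eqref{eq:sampling} follows from \eqref{eq:Bernstein} and $F=G/\Psi$.

\subsection{The loop equation}\label{ssec:loop}

Put $\cD(F)=\int(xF'+\ka F)\,d\nu$. This functional would vanish on compactly supported $F$ if $\nu$ were a multiple of $x^\al dx$. Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $\chi(x)=\chi_0(x/X)$, where $R=\sqrt{XS}\ge1$.

The reproducing properties of $K$ and $\tilde K_n$ give $\int f\,d\nu=N$ and
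\[
\int\frac{xf}{x-\zeta}\,d\nu=\begin{cases}-s/\zeta&\text{for a zero $\zeta$ of }K,\\0&\text{for a zero $\zeta$ of }\tilde K_n.\end{cases}
\]
(A common zero cannot occur, since the two values differ.) We also have $f'=f\sum_\zeta(x-\zeta)^{-1}$ and $Q=s\sum_{K(\zeta)=0}\zeta^{-1}$. In $x\chi f'$ we write $\chi(x)=\chi(\zeta)+(\chi(x)-\chi(\zeta))$ term by term, and obtain
\begin{multline*}
\ka N-Q=\cD(\chi f)-s\sum_{K(\zeta)=0}\frac{1-\chi(\zeta)}\zeta\\
+\int f\Bigl(\ka(1-\chi)-x\chi'-x\sum_\zeta\frac{\chi(x)-\chi(\zeta)}{x-\zeta}\Bigr)d\nu .
\end{multline*}
No derivative of $f$ occurs here outside the support of $\chi$, and this is what makes the argument local. By \eqref{eq:growth} the second term on the right is $O(sR/X)=O(N/R)$. Since
\[
\Bigl|\frac{\chi(x)-\chi(\zeta)}{x-\zeta}\Bigr|\le\frac{CX}{(X+x)(X+\zeta)},
\]
the bracket in the integral is at most $CRx/(X+x)$ in absolute value. Summing \eqref{eq:shell} over dyadic intervals gives $\int|f|\frac x{X+x}d\nu\le CNR^{-2}\log(2R)$. Hence
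\begin{equation}\label{eq:loop}
\ka N-Q=\cD(\chi f)+O\Bigl(N\,\frac{\log(2R)}R\Bigr).
\end{equation}

We now choose $X$. Let $J=\lfloor\log_2S\rfloor$ and $k_j=\sqrt{2^{-j}S}$. Fix $j_0$, independent of $n$, such that $\om_j\le\frac12$ and $4\om_j^{\theta/2}\le c_0$ for $j\ge j_0$. Let $j_1\ge j_0$ be minimal such that
\begin{equation}\label{eq:stop}
\om_j^{1+\theta/2}k_j\le1\qquad\text{for all }j\ge j_1 .
\end{equation}
Then $j_1\le J$ for large $n$. Take $X=2^{-j_1}$, so that $R=k_{j_1}\ge1$. If $j_1=j_0$, then $R\asymp2^{J/2}$. Otherwise $\om_{j_1-1}>(\sqrt2R)^{-2/(2+\theta)}$, so $R^{-1}\log(2R)\le C\om_{j_1-1}R^{-\theta/4}$. In both cases the error term in \eqref{eq:loop} is $O(N\Om_J)$.

It remains to estimate $\cD(\chi f)$. Let $\eta_j(x)=\chi_0(2^jx)-\chi_0(2^{j+1}x)$. As $\nu$ has no mass at $0$,
\[
\cD(\chi f)=\sum_{j\ge j_1}\cD(\eta_jf).
\]
Fix $j\ge j_1$, write $k=k_j$, and substitute $x=2^{-j}z^2$. Then $\eta_j$ is supported in $\frac14\le z\le\frac12$, and $F(z)=f(2^{-j}z^2)/(sN)$ satisfies $|F(z)|\le e^{C_0k|z|}$ by \eqref{eq:growth}. Let $\sigma$ be the image of $\nu/V(2^{-j})$ on $I$, and put $G=(\frac12z\frac d{dz}+\ka)(\eta_jF)$. Since $\int G\,d\sigma_0=0$,
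\[
\cD(\eta_jf)=sNV(2^{-j})\int_IG\,d(\sigma-\sigma_0).
\]

If $k\le1$, then $F$, $F'$ and $F''$ are bounded on $I$ by Cauchy's estimates. So \eqref{eq:H}, \eqref{eq:Potter} and \eqref{eq:cells}, with $1$ in place of $k$, give $|\cD(\eta_jf)|\le CN\om_jk^\ka$.

If $k\ge1$, then by \eqref{eq:H} we can take $d=2\om_j(k^{-\theta}+\om_j^\theta)$ in Section \ref{ssec:sampling}. By \eqref{eq:stop}, $dk\le4\om_j^{\theta/2}\le c_0$ and $d\le4\om_jk^{-\theta/2}$. Now \eqref{eq:cells} and \eqref{eq:sampling}, followed by \eqref{eq:shell} and \eqref{eq:Potter}, give
\[
|\cD(\eta_jf)|\le Cdk^2\Bigl(\int_{(2^{-j-6},2^{-j}]}|f|\,d\nu+sNV(2^{-j})e^{-k}\Bigr)\le CdN\le CN\om_jk^{-\theta/2}.
\]

Summing over $j$ we find $|\ka N-Q|\le CN\Om_J$. This holds for $s=M_{n-1}$ and for $s=M_n$, and $\ka N_n-Q(s)$ is affine in between. We have proved the following.

\begin{prop}\label{prop:rate}
If \eqref{eq:H} holds with $\om_j\to0$, then for large $s$
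\[
\Bigl|y(s)-\frac1\ka\Bigr|\le C\,\Om_J,\qquad J=\lfloor\log_2S(s)\rfloor .
\]
\end{prop}

\section{The spectrum}\label{sec:spectrum}

\subsection{The main theorem}\label{ssec:main}

We combine Propositions \ref{prop:string} and \ref{prop:rate}. For $s>M_0$ let $\tau^0$ and $g^0$ be the functions of Section \ref{ssec:string} for the sequence $\La_n^0$. The function $N$ jumps by $M_n^2\ell_n$ at $M_n$, and $sQ'=Q+N$. Integration by parts gives
\[
(\ka+1)\tau^0(s)=\int_{(s,\infty)}\frac{dN(s')}{s'Q(s')}=-\frac{y(s)}s+\int_s^\infty y(s')\bigl(2+y(s')\bigr)\frac{ds'}{s'^2},
\]
that is,
\begin{equation}\label{eq:gy}
(\ka+1)g^0(t)=-y(e^t)+\int_0^\infty y(e^{t+r})\bigl(2+y(e^{t+r})\bigr)e^{-r}dr .
\end{equation}
For $y=1/\ka$ the right-hand side is $(\ka+1)/\ka^2$. Put $J(t)=\lfloor\log_2S(e^t)\rfloor$. By regular variation $J(t)\asymp t$, each value of $J$ is taken on an interval of bounded length, and $J(t+r)\le J(t)+C(1+r)$. So Proposition \ref{prop:rate} yields $|g^0(t)-\ka^{-2}|\le C\Om_{J(t)}$, provided the constant $c$ in $\Om$ is small enough.

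Now suppose that for large $n$
\begin{equation}\label{eq:Lambda}
\La_n=\La_n^0\bigl(1+O(\om_j)\bigr)+O(1),\qquad j=\lfloor\log_2\La_n^0\rfloor .
\end{equation}
By Remark \ref{rmk:finite} we may assume that all $\La_n$ are positive. In the sum defining $\tau(s)$, consider the indices $i$ with $\lfloor\log_2S_i\rfloor=J+l$, where $J=J(\log s)$ and $l\ge0$. For these $\La_i/\La_i^0=1+O(\Om_{J+l})$ by \eqref{eq:qual}. Their contribution to $\tau^0(s)$ is $O(1/M_{i_0})=O(2^{-\ka l/2}/s)$, where $i_0$ is the first of them. Summing over $l$ we obtain
\[
|g(t)-\ka^{-2}|\le C\,\Om_{J(t)} .
\]
So $g_\infty=\ka^{-2}$, and the three summability conditions on $\om$ imply the three integrability conditions in Proposition \ref{prop:string}. This proves our main result.

\begin{thm}\label{thm:main}
Let $\al>-1$, and let $\nu$ be a determinate measure on $(0,\infty)$ that satisfies \eqref{eq:H} for some $0<\theta\le1$ with $\om_j\to0$. Let $\La_n$ be non-zero real numbers satisfying \eqref{eq:Lambda}, with $\La_n^0$ given by \eqref{eq:Lambda0}. Then $T=xL$ is essentially self-adjoint on the polynomials in $L^2(\nu)$, and its closure has simple spectrum. Put $\la_0=\frac14(\al+1)^2$.
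\begin{enumerate}
\item[(i)] The essential spectrum is $[\la_0,\infty)$.
\item[(ii)] If $\sum\om_j^2<\infty$, the absolutely continuous spectrum is $[\la_0,\infty)$, and the spectral density is positive almost everywhere on it. The eigenvalues below $\la_0$ satisfy $\sum(\la_0-\la)^{3/2}<\infty$.
\item[(iii)] If $\sum\om_j<\infty$, there is no singular spectrum in $(\la_0,\infty)$.
\item[(iv)] If $\sum j\om_j<\infty$, there are finitely many eigenvalues below $\la_0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rmk:main}
For $d\nu=x^\al(1-x)^\be dx$ the polynomial $\Phi_n$ is a multiple of ${}_2F_1(-n,n+\al+\be+2;\al+2;x)$. So $\La_n^0=n(n+\al+\be+2)$, and $\om_j$ decays geometrically. For $\La_n=\La_n^0-\ga$, the operator $T^\ga$ of \cite[Thm.~3.1]{IsmaK} is $-2T$, written in the variable $1-2x$. We recover that theorem apart from the explicit eigenvalues and the exclusion of an eigenvalue at the threshold. The degenerate cases with some $\La_n=0$ are covered by Remark \ref{rmk:finite}. For the Laguerre weight $\La_n^0=n$.

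By Remark \ref{rmk:H}, part (i) holds whenever $V$ is regularly varying of index $\al+1$ and $\La_n\sim\La_n^0$. For $\La_n=\La_n^0+\ga$, part (ii) applies to weights equal to $x^\al|\log x|^\de$ near $0$, for any real $\de$. All four parts apply to the pure point measure $\sum_{i\ge1}i^{-\al-2}\de_{1/i}$.
\end{remark}

One may also keep the eigenvalues of the hypergeometric operator and change only the weight. Let $d\nu=h\,d\nu^*$, where $d\nu^*=x^\al(1-x)^\be dx$ on $(0,1)$ and $\be>-1$. Assume that the oscillations $o_j$, $j\ge0$, of Remark \ref{rmk:H}(b) are finite and tend to zero. Quantities belonging to $\nu^*$ carry a star, and $d\pi_n=(K_n^*)^2d\nu^*/M_n^*$ is a probability measure. Recall that $1/M_n$ is the minimum of $\int p^2d\nu$ over polynomials of degree at most $n$ with $p(0)=1$. Taking $p=K_n^*/M_n^*$, and applying the Cauchy--Schwarz inequality to $p(0)=\int pK_n^*d\nu^*$, we get
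\[
\Bigl(\int h\,d\pi_n\Bigr)^{-1}\le\frac{M_n}{M_n^*}\le\int h^{-1}d\pi_n .
\]
Let $J=\lfloor\log_2n^2\rfloor$. By \cite[Thm.~7.32.2]{Szeg},
\[
\frac{K_n^*(x)}{M_n^*}=O\bigl(\min(1,(n^2x)^{-\ka/2-1/4})\bigr),\qquad 0<x\le\tfrac12 .
\]
Also $\pi_n([\frac12,1])\le2/(\ell_n^*M_n^*)\le 2m_n^*/M_n^*=O(1/n)$. So $\pi_n$ gives mass $O(2^{-c|j-J|})$ to $[2^{-j-1},2^{-j}]$, and $h(n^{-2})M_n=M_n^*(1+O(\Om_J))$. The same argument applies to $N_n$. The classical formula
\[
M_n^*=\frac{n^{2\ka}}{\Ga(\ka)\Ga(\ka+1)}\bigl(1+O(1/n)\bigr)
\]
and its analogue for $N_n^*$ give $\ka(\ka+1)N_n/M_n=n^2(1+O(\Om_J))$. In particular $S_n\asymp n^2$, and Proposition \ref{prop:rate} gives $\La_n^0=n^2(1+O(\Om_J))$. Theorem \ref{thm:main}, with $C\Om$ in place of $\om$, yields the following.

\begin{prop}\label{prop:Jacobi}
For these weights and any non-zero $\La_n=n^2+O(n)$, the conclusions of Theorem \ref{thm:main} hold with $o_j$ in place of $\om_j$.
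\end{prop}

\subsection{Optimality of the exponent}\label{ssec:sharp}

We construct a weight that just fails the condition in Theorem \ref{thm:main}(ii). Let $\varphi\ge0$ be a non-zero smooth function supported in $(\frac12,1)$. On $(0,1)$ put
\[
d\nu=x^\al h(x)\,dx,\qquad h(x)=\exp\sum_{l\ge2}a_l\,\varphi(x/x_l),\qquad a_l=l^{-1/2},\quad x_l=\exp(-2^{l^2}).
\]
Take $\La_n=\La_n^0+1$ and $t_l=\ka2^{l^2}$. By Remark \ref{rmk:H}(b) we can take $\om\in\ell^p$ for all $p>2$. We say that a function of $t$ is \emph{sparse} if for large $t$ it equals
\[
\sum_la_le_l(t-t_l)+O(e^{-ct}),\qquad|e_l(t)|\le Ce^{-c|t|},
\]
where $e_l$ converges pointwise to a continuous function $e\not\equiv0$.

We first show that $g-\ka^{-2}$ is sparse. Use \eqref{eq:loop} with $X=1$ and integrate by parts in $\cD(\chi f)$. With $\varphi_1(u)=u\varphi'(u)$ this gives
\[
\frac{\ka N-Q}N=-\sum_l\frac{a_l}N\int f(x)\,\varphi_1(x/x_l)\,d\nu+O(S^{-1/4}).
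\]
By \eqref{eq:shell} the $l$-th term is $O(a_le^{-c|\log(x_lS)|})$. Since $h(x)\to1$ as $x\to0$, \eqref{eq:qual} shows that $sS^{-\ka}$ has a positive limit. Hence $\ka\log(x_lS)=t-t_l+\text{const}+o(1)$, where $t=\log s$. By \eqref{eq:ELW}, applied to $\nu$ and to $\mu$, the function $f(u/S)/(sN)$ converges locally uniformly to an entire function $\mathcal J(u)$ with $\mathcal J(0)=1$. So if $l\to\infty$ and $x_lS\to e^r$, the $l$-th term divided by $a_l$ tends to a fixed non-zero multiple of
\[
\int\mathcal J(u)\,\varphi_1(ue^{-r})\,u^\al du .
\]
As $r\to-\infty$ this is asymptotic to $-\ka e^{\ka r}\int\varphi(u)u^\al du$, so it does not vanish identically. Thus $y(e^t)-1/\ka$ is sparse. Its square is $O(\sum a_l^2e^{-c|t-t_l|}+e^{-ct})$, which does not contribute to the limit $e$. By \eqref{eq:gy}, $g^0-\ka^{-2}$ is sparse too: the transform $\hat e(\xi)=\int e(t)e^{-i\xi t}dt$ is multiplied by the non-vanishing factor
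\[
\frac1{\ka+1}\Bigl(\frac{2+2/\ka}{1-i\xi}-1\Bigr).
\]
Finally $g-g^0=O(e^{-ct})$. From now on $e_l$ and $e$ refer to $g-\ka^{-2}$.

Let $w_l=\frac12(t_{l-1}+t_l)$. On $[w_l,w_{l+1}]$ the other terms of the sum and the remainder are $o(a_l)e^{-c|t-t_l|}$. So after modifying $e_l$ we have $g(t)-\ka^{-2}=a_le_l(t-t_l)$ there. In \eqref{eq:Z} the coefficient $\mathsf b_1$ of $g-g_\infty$ in $\mathsf b$ is non-zero. Indeed, the derivative with respect to $g$ of the matrix in \eqref{eq:system} has determinant $-\la^2<0$, and this equals $\mathsf a_1^2-|\mathsf b_1|^2$, where $\mathsf a_1$ is the corresponding coefficient in $\mathsf a$. The function $\hat e$ is analytic near $\R$. Let $\Xi\subset(0,\infty)$ be a compact interval on which $\hat e(2\xi)\ne0$. We identify $\Xi$ with the corresponding interval of values of $\la$.

Take the solution with $\psi(0)=0$ and $\psi'(0)=1$, and put $Z_l=Z(w_l)$. Solving \eqref{eq:Z} by iteration on $[w_l,w_{l+1}]$, in the variable $t-t_l$, gives
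\[
Z_{l+1}=\mathsf p_lZ_l+\mathsf q_le^{-2i\xi t_l}\bar Z_l,\qquad|\mathsf p_l|^2-|\mathsf q_l|^2=1,\qquad\mathsf q_l=a_l\bigl(\mathsf b_1\hat e(2\xi)+o(1)\bigr),
\]
uniformly on $\Xi$. The $\xi$-derivatives of $\mathsf p_l$ and $\mathsf q_l$ are bounded, by the exponential decay of $e_l$. For large $l$ we therefore have
\[
\log\Bigl|\frac{Z_{l+1}}{Z_l}\Bigr|=\log|\mathsf p_l|+U_l,\qquad U_l=\log\Bigl|1+\frac{\mathsf q_l\bar Z_l}{\mathsf p_lZ_l}e^{-2i\xi t_l}\Bigr|,
\]
with $\log|\mathsf p_l|\ge c/l$ and $|U_l|\le Ca_l$. From $|\partial_\xi\log Z_{l+1}|\le C|\partial_\xi\log Z_l|+Ct_l$ and $t_l/t_{l-1}\to\infty$ we get $\partial_\xi\log Z_l=O(t_{l-1})$.

Let $l'<l$, and cut $\Xi$ into periods of $e^{-2i\xi t_l}$. On each period $U_{l'}$ and $\mathsf q_l\bar Z_l/(\mathsf p_lZ_l)$ vary by $O(t_{l-1}/t_l)$. Since $\log|1+we^{i\vartheta}|$ has mean zero in $\vartheta$ for $|w|<1$,
\[
\Bigl|\int_\Xi U_lU_{l'}\,d\xi\Bigr|\le C\,\frac{t_{l-1}}{t_l}\le C4^{-l}.
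\]
So $\sum_{l\le n}U_l$ has norm $O(\sqrt{\log n})$ in $L^2(\Xi)$, whereas $\sum_{l\le n}\log|\mathsf p_l|\ge c\log n$. Hence $|Z_l|\to\infty$ in Lebesgue measure on $\Xi$, and almost everywhere along a subsequence.

On the other hand, the slope of $\psi$ on $(M_{n-1},M_n)$ is $\sqrt{m_0/m_n}$ times the $n$-th orthonormal polynomial for $\rho$. So
\[
\int\psi'(s)^2\,\frac{d\rho(\la)}\la=\frac{m_0}{m_n}\langle\bar T^{-1}\phi_n,\phi_n\rangle=m_0\tau(s)\le\frac Cs .
\]
Multiply by $s$, integrate over $w_l\le\log s\le w_l+1$ with respect to $\log s$, and use \eqref{eq:slope}. This gives $\int_\Xi|Z_l|^2d\rho\le C$ for large $l$. By Fatou's lemma $\rho$ has no absolutely continuous part on $\Xi$. The intervals $\Xi$ cover $(\la_0,\infty)$ up to a countable set, and we have proved the following theorem.

\begin{thm}\label{thm:sharp}
For every $\al>-1$ there is a positive continuous function $h$ on $[0,1]$ with the following properties. The measure $d\nu=x^\al h(x)dx$ satisfies \eqref{eq:H} with $\sum\om_j^p<\infty$ for all $p>2$. For $\La_n=\La_n^0+1$ the operator $\bar T$ has essential spectrum $[\frac14(\al+1)^2,\infty)$ and no absolutely continuous spectrum.
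\end{thm}

\section{Concluding remarks}\label{sec:concl}

In terms of the uniform deviations $\ep_j$ of Remark \ref{rmk:H}(a), the absolutely continuous spectrum survives if $\ep\in\ell^p$ with $p<2$, and it can disappear for every $p>2$. At $p=2$ we need the additional H\"older-type factor in \eqref{eq:H}, with an arbitrarily small exponent $\theta$. We have not decided whether $\sum\ep_j^2<\infty$ alone suffices. Without that factor about $\log(1/\ep_j)$ terms $\cD(\eta_jf)$ have comparable bounds, and one would have to exploit their oscillation in $n$.

Regular variation cannot be weakened to $V(X)\asymp X^{\al+1}$. The little $q$-Jacobi measure satisfies such a bound, and $\La_n^0$ is then a multiple of the eigenvalue of its $q$-difference operator. But the essential spectrum is a bounded interval by \cite[Thm.~4.1]{IsmaK}.

Two neighbouring regimes give discrete spectrum. If $V$ is regularly varying of positive index and $\La_n/\La_n^0\to\infty$, then $g\to0$, so $\cG$ is compact. This covers the higher order operators $x\,p(L)$, with $L$ the hypergeometric operator and $p$ a real polynomial of degree at least two. If instead $\nu$ is supported in $[\ep,\infty)$ and $\La_n\to+\infty$, then $\langle Tf,f\rangle\ge\ep\,(\inf_{i\ge n}\La_i)\|f\|^2$ for large $n$ and all $f\in\cP$ orthogonal to $x\Phi_0,\dots,x\Phi_{n-1}$. So the spectrum is discrete by the min-max principle. This applies to the Meixner, continuous dual Hahn and Wilson cases mentioned in \cite{IsmaK}, and to the unbounded little $q$-Jacobi operator of \cite[\S 4.2]{IsmaK}.

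\end{document}
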